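\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Ri{\mathbb{R}\cup\{+\infty\}}
\def\pa{\partial}
\def\dom{\mathrm{dom}\,}
\def\lip{\mathrm{Lip}\,}
\def\plr{\mathrm{plr}}
\def\eps{\varepsilon}

\title{Optimal determination of a primal lower regular function from a
subdifferential inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g$ be a function on a Banach space, primal lower regular at $\bar x$ with
coefficient $c$ and radius $\delta$. We prove that every lower semicontinuous
$f$ which is finite at $\bar x$ and satisfies $\pa f\subset\pa g$ differs from
$g$ by a constant on the open ball of radius $\min\{\delta,1/c\}$ about
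$\bar x$. This radius is optimal, and the result is stable under enlargement of
the inclusion. We also treat two wider classes of functions and show that the
thresholds defining them are sharp.

The proofs rest on a comparison principle for slopes, obtained by averaging
Lipschitz envelopes.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Moreau-Rockafellar Theorem, a proper, convex and lower semicontinuous
function on a Banach space can be recovered, up to a constant, from its
subdifferential. R.~Poliquin \cite{poliq} found a local counterpart in finite
dimensions for the functions now called primal lower regular, see
\cite[Chapter~11]{thibault-book}. L.~Thibault and D.~Zagrodny \cite{TZ} carried
his result over to Hilbert spaces. The Banach space case was settled only
recently, by M.~Ivanov, M.~Konstantinov and N.~Zlateva \cite{IKZ}. Their theorem
requires that both functions be primal lower regular and that their
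subdifferentials be equal.

More is known when $g$ is convex. It is shown in \cite{TZ} that $f$ may then be
any lower semicontinuous function, and that the enlarged inclusion
$\pa f\subset\pa g+\gamma B_{E^*}$ makes $f-g$ Lipschitz with constant $\gamma$.
This has been extended to several classes of nonconvex functions, see
\cite{TZ-enl,TZ-eds,lassonde}, by arguments that run along line segments.
However, the domain of a primal lower regular function may contain no segment,
as the indicator function of a circle shows. For primal lower regular functions
on a Hilbert space the enlarged inclusion was integrated locally by F.~Bernard,
L.~Thibault and D.~Zagrodny \cite{BTZ} by means of Moreau envelopes; see also
\cite{BP} for prox-regular functions.

Here we integrate the enlarged inclusion in an arbitrary Banach space, assuming
only lower semicontinuity of $f$, and we find the exact radius of the ball on
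which this can be done.

Throughout, $(E,\|\cdot\|)$ is a real Banach space, $B(x;r)$ and $B^\circ(x;r)$
are its closed and open balls, $B_{E^*}$ is the closed dual unit ball, and $\pa$
is the Clarke-Rockafellar subdifferential. We keep the notation of \cite{IKZ}.

\begin{dfn}
A proper and lower semicontinuous function $g:E\to\Ri$ is \emph{primal lower
regular at} $\bar x$ with coefficient $c>0$ and radius $\delta>0$, in symbols
$\bar x\in\plr_{c,\delta}g$, if
\begin{equation}\label{eq:plr}
  g(y)\ge g(x)+p(y-x)-c(1+\|p\|)\|y-x\|^2
\end{equation}
whenever $x,y\in B^\circ(\bar x;\delta)$ and $p\in\pa g(x)$.
\end{dfn}

For $\theta\in[0,1)$ set
\begin{equation}\label{eq:kappa}
  \kappa(\theta):=
  \begin{cases}
    1/\sqrt{1-\theta^2}, & \text{if $E$ is a Hilbert space},\\
    (1+\theta)/(1-\theta), & \text{otherwise}.
  \end{cases}
\end{equation}
In both cases $\kappa$ is continuous and increasing, and $\kappa(0)=1$. Our main
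result is the following.

\begin{thm}\label{thm:main}
Let $f,g:E\to\Ri$ be proper and lower semicontinuous, let
$\bar x\in\plr_{c,\delta}g\cap\dom f$, and suppose that for some $\gamma\ge0$
\begin{equation}\label{eq:incl}
  \pa f(x)\subset\pa g(x)+\gamma B_{E^*},\quad\forall x\in B^\circ(\bar x;\delta).
\end{equation}
Set
$$
  R:=\min\left\{\delta,\frac1c\right\}.
$$
Then $\dom f\cap B^\circ(\bar x;R)=\dom g\cap B^\circ(\bar x;R)$, this set is
connected, and each of its points $x$ satisfies
\begin{equation}\label{eq:main}
  |f(x)-g(x)-a|\le\gamma\int_0^{\|x-\bar x\|}\kappa(ct)\,dt,
\end{equation}
where $a:=f(\bar x)-g(\bar x)$. In particular, if $\gamma=0$, then $f=g+a$ on
$B^\circ(\bar x;R)$.
\end{thm}

For comparison, \cite[Theorem~2]{IKZ} assumes in addition that
$\bar x\in\plr_{c,\delta}f$ and $\pa f=\pa g$, and gives the radius
$\min\{\delta/2,1/(18c)\}$. Even under those assumptions, our radius $R$ cannot
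be increased for any $c$, any $\delta$ and any $E\ne\{0\}$. In a Hilbert space
the right hand side of \eqref{eq:main} is
$\gamma c^{-1}\arcsin(c\|x-\bar x\|)$, and this bound is attained when
$\dim E\ge2$.

The error term in \eqref{eq:plr} need not be of second order, nor even
$o(\|y-x\|)$. Call $g$ \emph{$F$-regular} on a set if $\pa g$ agrees there with
the Fr\'echet subdifferential $\pa_Fg$. We derive Theorem~\ref{thm:main} from
the next statement.

\begin{thm}\label{thm:first}
Let $f,g:E\to\Ri$ be proper and lower semicontinuous, let $\bar x\in\dom f$, and
let \eqref{eq:incl} hold for some $\delta>0$ and $\gamma\ge0$. Suppose that $g$
is $F$-regular on $B^\circ(\bar x;\delta)$ and that
\begin{equation}\label{eq:omega}
  g(y)\ge g(x)+p(y-x)-\bigl(K+\omega(\|y-x\|)\|p\|\bigr)\|y-x\|
\end{equation}
for all $x,y\in B^\circ(\bar x;\delta)$ and $p\in\pa g(x)$, where $K\ge0$ and
$\omega:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing with
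$\omega(0)<1$. Then the conclusions of Theorem~\ref{thm:main} hold with
$$
  R:=\sup\{t\in(0,\delta]:\ \omega(t)<1\}
$$
and with \eqref{eq:main} replaced by
\begin{equation}\label{eq:first}
  |f(x)-g(x)-a|\le\gamma\,\kappa(\omega(0))\int_0^{\|x-\bar x\|}\kappa(\omega(t))\,dt.
\end{equation}
\end{thm}

The assumptions on $g$ are met if the error term in \eqref{eq:plr} is replaced
by $(1+\|p\|)\,\omega(\|y-x\|)\|y-x\|$ with $\omega(0)=0$, however slowly
$\omega$ tends to zero. Powers of $t$ correspond to the $s$-lower regular
functions, studied in Hilbert spaces in \cite{KT}. The assumptions are also met,
locally, by indicator functions of closed subsmooth sets \cite{ADT} and by
$F$-regular locally Lipschitz functions, for which determination is classical,
see \cite{CJ}. The condition $\omega(0)<1$ cannot be relaxed to $\omega(0)\le1$.

One may also allow faster growth in $p$ and consider the inequality
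\begin{equation}\label{eq:alpha}
  g(y)\ge g(x)+p(y-x)-c(1+\|p\|^\alpha)\|y-x\|^2.
\end{equation}
In Hilbert spaces, conditions of this type go back to the work of M.~Degiovanni,
A.~Marino and M.~Tosques \cite{DMT} on evolution equations. We will see that
determination on a ball fails for every $\alpha>1$. Nevertheless, up to
$\alpha=2$ the epigraph is still determined near $(\bar x,g(\bar x))$.

\begin{thm}\label{thm:quad}
Let $f,g:E\to\Ri$ be proper and lower semicontinuous, let $\bar x\in\dom f$, and
let $\pa f\subset\pa g$ on $U:=B^\circ(\bar x;\delta)$. Suppose that $g$ is
$F$-regular on $U$ and that for some $K\ge0$, $\theta\in[0,1)$ and $\eta>0$
\begin{equation}\label{eq:cone}
  g(y)\ge g(x)+p(y-x)-(K+\theta\|p\|)\|y-x\|
\end{equation}
whenever $x,y\in U$, $p\in\pa g(x)$ and $\|p\|\,\|y-x\|\le\eta$. Then
$U\cap\dom f\subset\dom g$, and there is $\eps>0$ such that for all $x$ near
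$\bar x$
\begin{equation}\label{eq:quad}
  \min\{f(x)-f(\bar x),\eps\}=\min\{g(x)-g(\bar x),\eps\}.
\end{equation}
If, moreover, the restriction of $g$ to $\dom g$ is continuous at $\bar x$, then
$f$ and $g$ differ by a constant near $\bar x$.

The $F$-regularity and \eqref{eq:cone} hold, in particular, if \eqref{eq:alpha}
is satisfied with some $\alpha\in(0,2]$ for all $x,y\in U$ and $p\in\pa g(x)$.
\end{thm}

For every $\alpha>2$ the conclusion fails, even for continuous functions on
$\R$.

From \cite{IKZ} we borrow the idea of adding a multiple of the norm in order to
create a sharp minimum, and then comparing slopes on a sublevel set. In
\cite{IKZ} the comparison is made along an orbit on which the slope of $f$ stays
bounded, and this uses the second order regularity of $f$. Instead, we replace
$g$ by an average of its Lipschitz envelopes with lacunary constants. A single
application of Ekeland's principle then gives the comparison, with no regularity
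of $f$.

Section~\ref{sec:slopes} contains this comparison principle. In
Section~\ref{sec:clarke} we turn the inclusion \eqref{eq:incl} into slope
estimates. The three theorems are proved in Section~\ref{sec:plr}, and the
examples in Section~\ref{sec:opt} justify the optimality claims made above.

\section{Slope comparison}\label{sec:slopes}

In this section $(X,d)$ is a complete metric space. The \emph{local slope}
\cite{GMT} of $F:X\to\Ri$ at $x\in\dom F$ can be defined by
$$
  |\nabla F|(x):=\inf\{s>0:\ F(y)\ge F(x)-s\,d(x,y)\text{ for all $y$ near $x$}\},
$$
where $\inf\varnothing=\infty$. We write $\dom|\nabla F|$ for the set of points
of $\dom F$ at which it is finite. For earlier results on determination by
slopes see \cite{DS,DLS,iz-slopes,TZgs}.

We will use the following immediate consequences of the definition. The slope is
subadditive and positively homogeneous in $F$. It does not exceed the local
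Lipschitz constant $\lip F(x)$, that is, the infimum of the Lipschitz constants
of $F$ on neighbourhoods of $x$. It does not increase when $F$ is restricted to
a subset, and it does not change when $F$ is restricted to one of its sublevel
sets, cf.\ \cite[Lemma~5]{IKZ}. Finally, if $F$ is continuous and $\ell$ is of
class $C^1$ near $F(x)$ with $\ell'>0$, then
\begin{equation}\label{eq:chain}
  |\nabla(\ell\circ F)|(x)=\ell'(F(x))\,|\nabla F|(x).
\end{equation}

\begin{thm}[Ekeland \cite{ekeland}]\label{thm:eke}
Let $F:X\to\Ri$ be lower semicontinuous and bounded below, let $x_0\in\dom F$
and $L>0$. Then there is $x\in X$ such that
$$
  F(x)+L\,d(x,x_0)\le F(x_0)
$$
and $F(y)\ge F(x)-L\,d(x,y)$ for all $y\in X$. In particular,
$|\nabla F|(x)\le L$.
\end{thm}

For a bounded and lower semicontinuous $G:X\to\R$ and $L>0$ consider the
classical Pasch-Hausdorff envelope
$$
  G_L(y):=\inf_{w\in X}\bigl(G(w)+L\,d(w,y)\bigr).
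$$
It is bounded and $L$-Lipschitz, and it increases pointwise to $G$ as
$L\to\infty$. At a given point the slope of $G_L$ may exceed that of $G$. In our
situation, however, this can happen only for $L$ in an interval of the form
$(s,As]$, so averaging removes almost all of the excess.

\begin{lemm}\label{lem:average}
Let $G:X\to\R$ be bounded and lower semicontinuous, and let $A>1$. The functions
$$
  H_N:=\frac1N\sum_{j=1}^N G_{NA^j},\quad N\in\N,
$$
are bounded and Lipschitz, and they converge pointwise to $G$. If $x\in X$ and
$s>0$ satisfy
\begin{equation}\label{eq:loc-glob}
  |\nabla G|(x)\le s\quad\text{and}\quad G(x)-G(y)\le As\,d(x,y),\ \forall y\in X,
\end{equation}
then
$$
  |\nabla H_N|(x)\le\left(1+\frac AN\right)s.
$$
\end{lemm}
\begin{proof}
The convergence follows from $G_N\le H_N\le G$. Assume \eqref{eq:loc-glob}. We
claim that
\begin{equation}\label{eq:gap}
  |\nabla G_L|(x)\le s,\quad\forall L\notin(s,As].
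\end{equation}
For $L\le s$ this holds because $G_L$ is $L$-Lipschitz. Let $L>As$. Then
$G_L(x)=G(x)$ by \eqref{eq:loc-glob}. Fix $s'\in(s,L)$ and choose $r>0$ such
that $G(w)\ge G(x)-s'd(w,x)$ whenever $d(w,x)\le r$. Let $y$ satisfy
$d(x,y)\le(L-As)r/L$. If $d(w,x)\le r$, then
$$
  G(w)+L\,d(w,y)\ge G(x)-s'd(w,x)+s'd(w,y)\ge G(x)-s'd(x,y).
$$
If $d(w,x)>r$, then by \eqref{eq:loc-glob}
$$
  G(w)+L\,d(w,y)\ge G(x)+(L-As)\,d(w,x)-L\,d(x,y)\ge G(x).
$$
Hence $G_L(y)\ge G_L(x)-s'd(x,y)$ for all such $y$, so
$|\nabla G_L|(x)\le s'$. Letting $s'\searrow s$ proves \eqref{eq:gap}.

At most one of the numbers $L=NA^j$ lies in $(s,As]$, and for it
$|\nabla G_L|(x)\le L\le As$. By subadditivity,
$|\nabla H_N|(x)\le(Ns+As)/N$.
\end{proof}

\begin{thm}\label{thm:compare}
Let $F,G:X\to\Ri$ be proper and lower semicontinuous, let $F$ be bounded below,
and let $z\in\dom G$. Suppose that there are $\sigma,A>0$ such that each
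$x\in\dom|\nabla F|\setminus\{z\}$ belongs to $\dom G$ and satisfies
\begin{equation}\label{eq:cmp1}
  \max\{\sigma,|\nabla G|(x)\}\le|\nabla F|(x),
\end{equation}
\begin{equation}\label{eq:cmp2}
  \min\{G(x)-G(y),1\}\le A\,|\nabla F|(x)\,d(x,y),\quad\forall y\in X.
\end{equation}
Then
\begin{equation}\label{eq:cmp}
  F(z)+G(x_0)\le F(x_0)+G(z),\quad\forall x_0\in\dom F.
\end{equation}
\end{thm}
\begin{proof}
We may assume that $A\ge1$. For $m\ge1$ the truncation
$G^m:=\max\{-m,\min\{G,m\}\}$ is bounded and lower semicontinuous, and for
$x\in\dom G$ and $y\in X$
$$
  G^m(x)-G^m(y)\le\min\{[G(x)-G(y)]^+,2m\},
$$
where $[t]^+=\max\{t,0\}$. So $|\nabla G^m|(x)\le|\nabla G|(x)$, and
\eqref{eq:cmp2} yields $G^m(x)-G^m(y)\le2mA|\nabla F|(x)\,d(x,y)$. It suffices
to prove \eqref{eq:cmp} for each $G^m$ and to let $m\to\infty$. After renaming,
we may therefore assume that $G$ is bounded, that $A>1$, and that
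\eqref{eq:loc-glob} holds with $s=|\nabla F|(x)\ge\sigma$ at every
$x\in\dom|\nabla F|\setminus\{z\}$.

Fix $x_0\in\dom F$ and $N\in\N$. Take $H_N$ from Lemma~\ref{lem:average} and set
$$
  \lambda:=\left(1+\frac{2A}N\right)^{-1},\qquad \Phi:=F-\lambda H_N.
$$
Choose $\eps$ with $0<\eps<\sigma\bigl(1-\lambda(1+A/N)\bigr)$. Since $\Phi$ is
lower semicontinuous and bounded below, Theorem~\ref{thm:eke} provides $x$ with
$\Phi(x)\le\Phi(x_0)$ and $|\nabla\Phi|(x)\le\eps$. Then
$$
  s:=|\nabla F|(x)\le\eps+\lambda|\nabla H_N|(x)<\infty.
$$
If $x\ne z$, Lemma~\ref{lem:average} gives $s\le\eps+\lambda(1+A/N)s$. This is
impossible, because $s\ge\sigma$. Thus $x=z$, and so
$$
  F(z)-\lambda H_N(z)\le F(x_0)-\lambda H_N(x_0).
$$
Letting $N\to\infty$ we obtain \eqref{eq:cmp}.
\end{proof}

Theorem~\ref{thm:compare} contains \cite[Theorem~18]{IKZ} and shows that the
regularity of $F$ required there can be dropped. Indeed, with
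$s=|\nabla F|(x)\ge\sigma$ and $t=d(x,y)$, it is assumed there that
$G(x)-G(y)\le st+c(s+1)t^2$. This implies \eqref{eq:cmp2}, since either
$st\ge1$ or $t\le1/\sigma$.

\section{Subgradients and slopes}\label{sec:clarke}

Let $f:E\to\Ri$ be lower semicontinuous and let $x\in\dom f$. The set $\pa f(x)$
consists of those $p\in E^*$ for which $p\le f^\circ(x;\cdot)$, where
$$
  f^\circ(x;v):=\sup_{\eps>0}\ \limsup_{\substack{y\to x,\ f(y)\to f(x)\\ t\searrow0}}\
  \inf_{\|w-v\|\le\eps}\frac{f(y+tw)-f(y)}{t}.
$$
The set $\pa_Ff(x)$ consists of those $p\in E^*$ for which
$f(y)\ge f(x)+p(y-x)+o(\|y-x\|)$. Both sets are empty when $x\notin\dom f$.

The set $\pa f(x)$ is $w^*$-closed and contains $\pa_Ff(x)$. In particular, it
contains $0$ if $x$ is a local minimum. For convex functions it is the
subdifferential of convex analysis. The only calculus rule we need is
\begin{equation}\label{eq:sum}
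  \pa(f+h)(x)\subset\pa f(x)+\pa h(x)
\end{equation}
for $h$ Lipschitz near $x$, see \cite[Theorem~2.98]{thibault-book}. The next
lemma is standard, cf.\ \cite[Proposition~20]{IKZ}.

\begin{lemm}\label{lem:subgr}
Let $f:E\to\Ri$ be proper and lower semicontinuous.
\begin{enumerate}
\item[$(a)$] If $x\in\dom|\nabla f|$, then there is $p\in\pa f(x)$ with
$\|p\|\le|\nabla f|(x)$.
\item[$(b)$] Let $f$ be bounded below on a closed ball $W$, and let
$z\in W\cap\dom f$. For each $L>0$ there is $z_L\in W$ such that
$$
  L\|z_L-z\|\le f(z)-f(z_L),
$$
and such that $\pa f(z_L)\cap LB_{E^*}\ne\varnothing$ if $z_L$ is interior to
$W$. In particular, $f(z_L)\le f(z)$, and $z_L\to z$ as $L\to\infty$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $s>|\nabla f|(x)$ the function $f+s\|\cdot-x\|$ has a local minimum at $x$,
so $\pa f(x)\cap sB_{E^*}\ne\varnothing$ by \eqref{eq:sum}. These sets are
nested and $w^*$-compact, and $(a)$ follows. For $(b)$, apply
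Theorem~\ref{thm:eke} on $W$ and then use $(a)$.
\end{proof}

The function $\kappa$ enters through the following estimate.

\begin{prop}\label{pro:transfer}
Let $f,g:E\to\Ri$ be proper and lower semicontinuous, let $z\in E$, $M>0$,
$\gamma\ge0$, and set
\begin{equation}\label{eq:FG}
  F:=f+M\|\cdot-z\|,\qquad G:=g+M\|\cdot-z\|.
\end{equation}
Let $x\in\dom|\nabla F|\setminus\{z\}$ satisfy
$\pa f(x)\subset\pa_Fg(x)+\gamma B_{E^*}$, and set $s:=|\nabla F|(x)$. Then
$x\in\dom g$ and
$$
  |\nabla G|(x)\le s+\gamma.
$$
Moreover, there is $p\in\pa_Fg(x)$ with $\|p\|\le M+s+\gamma$ which has the
following property: if $\theta\in[0,1)$ and $b\ge0$ satisfy
\begin{equation}\label{eq:angle}
  p(z-x)\le(\theta\|p\|+b)\|z-x\|,
\end{equation}
then
\begin{equation}\label{eq:steep}
  s+\gamma\ge\frac1{\kappa(\theta)}\left(M-\frac b{1-\theta}\right).
\end{equation}
\end{prop}
\begin{proof}
Let $v:=(z-x)/\|z-x\|$. The subgradients of $M\|\cdot-z\|$ at $x$ are the
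functionals $-Me$ with $\|e\|=e(v)=1$. By Lemma~\ref{lem:subgr}$(a)$,
\eqref{eq:sum} and the assumed inclusion, there are such an $e$ and a
$p\in\pa_Fg(x)$ for which
$$
  \tau:=\|p-Me\|\le s+\gamma.
$$
So $x\in\dom g$ and $\|p\|\le M+s+\gamma$. Since $p-Me\in\pa_FG(x)$, we also
have $|\nabla G|(x)\le\tau\le s+\gamma$.

Assume \eqref{eq:angle} and set $b':=b/(1-\theta)$, $p':=p-b'e$ and $M':=M-b'$.
We may suppose that $M'>0$. We have $\|p'-M'e\|=\tau$ and
$$
  p'(v)\le\theta(\|p'\|+b')+b-b'=\theta\|p'\|.
$$
Therefore $M'-\tau\le p'(v)\le\theta(M'+\tau)$, that is,
$\tau\ge M'(1-\theta)/(1+\theta)$. In a Hilbert space $e$ is identified with
$v$, and
$$
  \tau^2\ge\|p'\|^2-2\theta M'\|p'\|+(M')^2\ge(1-\theta^2)(M')^2.
$$
In both cases $\tau\ge M'/\kappa(\theta)$, which gives \eqref{eq:steep}.
\end{proof}

\section{Determination of lower regular functions}\label{sec:plr}

We first work on small balls. Let $f,g:E\to\Ri$ be proper and lower
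semicontinuous. For $x_*\in E$ and $r>0$ write
$$
  V:=B^\circ(x_*;r),\qquad W:=B(x_*;3r).
$$
Given $\gamma,K\ge0$, $\theta\in[0,1)$ and $\eta\in(0,\infty]$, we say that
$(H)$ holds if:
\begin{enumerate}
\item[$(H_1)$] $f$ and $g$ are bounded below on $W$;
\item[$(H_2)$] $\pa g=\pa_Fg$ and $\pa f\subset\pa g+\gamma B_{E^*}$ on $W$;
\item[$(H_3)$] inequality \eqref{eq:cone} is satisfied whenever $x,y\in W$,
$p\in\pa g(x)$ and $\|p\|\,\|y-x\|\le\eta$.
\end{enumerate}
By lower semicontinuity, $(H_1)$ is automatic for small $r$. For $x$, $y$ and
$p$ as in $(H_3)$ we have
\begin{equation}\label{eq:calm}
  g(x)-g(y)\le(K+2\|p\|)\|y-x\|.
\end{equation}

\begin{lemm}\label{lem:key}
Assume $(H)$. Let $x_0\in V\cap\dom f$, $z\in V$, $q\in\pa g(z)$ and $M>0$ be
such that
\begin{equation}\label{eq:sigma}
  \sigma:=\frac1{\kappa(\theta)}\left(M-\frac{2(K+\|q\|)}{1-\theta}\right)-\gamma>0,
\end{equation}
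\begin{equation}\label{eq:level}
  f(x_0)-\inf_Wf+M\|x_0-z\|<\min\{2rM,\eta/2\}.
\end{equation}
Then, with $\beta:=1+\gamma/\sigma$,
\begin{equation}\label{eq:key}
  \beta f(z)+g(x_0)\le\beta f(x_0)+g(z)+\frac{\gamma M}{\sigma}\|x_0-z\|.
\end{equation}
In particular, $f(z)$ and $g(x_0)$ are finite.
\end{lemm}
\begin{proof}
Define $F$ and $G$ by \eqref{eq:FG}, and let
$$
  X:=\{x\in W:\ F(x)\le F(x_0)\}\cup\{z\}.
$$
This set is closed, so it is a complete metric space. By \eqref{eq:level},
\begin{equation}\label{eq:X-small}
  \|x-z\|<2r\quad\text{and}\quad 2M\|x-z\|\le\eta,\quad\forall x\in X.
\end{equation}
Thus $X$ lies in the interior of $W$, and near any $x\in X\setminus\{z\}$ it
coincides with a sublevel set of $F$. So the slope of $F$ at such a point is the
same in $X$ as in $E$.

Fix $x\in X\setminus\{z\}$ with $s:=|\nabla F|(x)<\infty$, and take $p$ from
Proposition~\ref{pro:transfer}. We claim that
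\begin{equation}\label{eq:s-sigma}
  s\ge\sigma.
\end{equation}
From \eqref{eq:sigma} we have $\sigma+\gamma\le M$ and $\|q\|\le M$. So
\eqref{eq:s-sigma} is clear if $s+\gamma\ge M$. Otherwise $\|p\|\le2M$. By
\eqref{eq:X-small} we may then use \eqref{eq:cone} for $p\in\pa g(x)$ and
\eqref{eq:calm} for $q\in\pa g(z)$, which gives
\begin{align*}
  p(z-x)&\le g(z)-g(x)+(K+\theta\|p\|)\|z-x\|\\
        &\le\bigl(\theta\|p\|+2(K+\|q\|)\bigr)\|z-x\|.
\end{align*}
This is \eqref{eq:angle} with $b=2(K+\|q\|)$, and \eqref{eq:steep} becomes
\eqref{eq:s-sigma}.

Proposition~\ref{pro:transfer} and \eqref{eq:s-sigma} show that $x\in\dom G$,
$$
  |\nabla G|(x)\le s+\gamma\le\beta s,\qquad
  \|p\|\le A_0s,\quad\text{where }A_0:=1+\frac{M+\gamma}{\sigma}.
$$
Let $y\in X$. If $\|p\|\,\|y-x\|\le\eta$, then by \eqref{eq:calm}
$$
  G(x)-G(y)\le(K+M+2\|p\|)\|y-x\|\le\left(\frac{K+M}\sigma+2A_0\right)s\|y-x\|.
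$$
If not, then $\eta$ is finite and $1\le(A_0/\eta)\,s\|y-x\|$.

Hence the restrictions of $\beta F$ and $G$ to $X$ satisfy \eqref{eq:cmp1} and
\eqref{eq:cmp2}, with constants independent of $x$. Also, $z\in\dom G$ and $F$
is bounded below on $X$. Theorem~\ref{thm:compare} yields
$\beta F(z)+G(x_0)\le\beta F(x_0)+G(z)$, which is \eqref{eq:key}.
\end{proof}

\begin{prop}\label{pro:local}
Assume $(H)$ with $\eta=\infty$, and let $V\cap\dom f\ne\varnothing$. Then
$V\cap\dom f=V\cap\dom g$, and $f-g$ is $\gamma\kappa(\theta)$-Lipschitz on this
set.
\end{prop}
\begin{proof}
Let $x_0\in V\cap\dom f$, and let $z\in V$ be such that
$\pa g(z)\ne\varnothing$. Since $\|x_0-z\|<2r$, conditions \eqref{eq:sigma} and
\eqref{eq:level} hold for all large $M$. As $M\to\infty$, we have $\beta\to1$
and $M/\sigma\to\kappa(\theta)$, so \eqref{eq:key} gives
\begin{equation}\label{eq:two-point}
  f(z)+g(x_0)\le f(x_0)+g(z)+\gamma\kappa(\theta)\|x_0-z\|.
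\end{equation}
For an arbitrary $z\in V\cap\dom g$, Lemma~\ref{lem:subgr}$(b)$ provides points
$z_L\to z$ with $g(z_L)\le g(z)$ and, for large $L$,
$\pa g(z_L)\ne\varnothing$. Since $f$ is lower semicontinuous,
\eqref{eq:two-point} passes from $z_L$ to $z$. So it holds for all
$x_0\in V\cap\dom f$ and all $z\in V\cap\dom g$.

By Lemma~\ref{lem:subgr}$(b)$ applied to $f$, the set $\pa f(x)$ is nonempty for
some $x\in V$, so $V\cap\dom g\ne\varnothing$ by $(H_2)$. The right hand side of
\eqref{eq:two-point} is finite, so the two domains coincide in $V$. Exchanging
$x_0$ and $z$, we obtain the Lipschitz estimate.
\end{proof}

In infinite dimensions $f$ is not known in advance to be bounded below on large
balls. We therefore reach the full radius through the geometry of $\dom g$: from
any point of its closure one can move towards $\bar x$ at a definite rate.

\begin{lemm}\label{lem:dist}
Let $g$, $\omega$ and $R$ be as in Theorem~\ref{thm:first}, and let
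$\bar x\in\dom g$. On the metric space
$$
  S:=\overline{\dom g}\cap B^\circ(\bar x;R)
$$
the function $\rho(x):=\|x-\bar x\|$ satisfies
$$
  |\nabla\rho|(x)\ge\frac1{\kappa(\omega(\rho(x)))},\quad\forall x\in S\setminus\{\bar x\}.
$$
\end{lemm}
\begin{proof}
Fix $x\in S\setminus\{\bar x\}$ and set $t:=\rho(x)$. Take any
$\theta\in(\omega(t),1)$ and any $\mu>\mu'>|\nabla\rho|(x)$. It suffices to show
that $\mu\ge1/\kappa(\theta)$.

Choose a positive $r<\min\{t,R-t\}$ so small that $\omega(t+r)\le\theta$, that
$g$ is bounded below by some $m\in\R$ on $B(x;r)$, and that
$$
  \rho(y)\ge t-\mu'\|y-x\|,\quad\forall y\in S\cap B(x;r).
$$
Pick $x'\in B(x;r)\cap\dom g$ with $(1+\mu)\|x'-x\|<(\mu-\mu')r$. For $M>0$
apply Theorem~\ref{thm:eke} to $G:=g+M\|\cdot-\bar x\|$ on $B(x;r)$, starting
from $x'$, with $L=\mu M$. The resulting point $y$ lies in $\dom g$ and
satisfies
$$
  \rho(y)+\mu\|y-x'\|\le\rho(x')+\frac{g(x')-m}M.
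$$
By the triangle inequality,
$$
  (\mu-\mu')\|y-x\|\le(1+\mu)\|x'-x\|+\frac{g(x')-m}M.
$$
So, for large $M$ the point $y$ is interior to $B(x;r)$, and the slope of $G$ at
$y$, computed in $E$, is at most $\mu M$.

Since $t-r\le\|\bar x-y\|\le t+r$, it follows from \eqref{eq:omega} that each
$p\in\pa g(y)$ satisfies
$$
  p(\bar x-y)\le(\theta\|p\|+b)\|\bar x-y\|,\quad\text{where }
  b:=K+\frac{[g(\bar x)-m]^+}{t-r}.
$$
Proposition~\ref{pro:transfer}, applied at $y$ with $f=g$, $\gamma=0$ and
$z=\bar x$, gives $\kappa(\theta)\mu M\ge M-b/(1-\theta)$. As $b$ does not
depend on $M$, we conclude by letting $M\to\infty$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm:first}}}]
Let $U:=B^\circ(\bar x;\delta)$. For each $x_*\in U$ and each
$\theta\in(\omega(0),1)$, assumption $(H)$ holds with $\eta=\infty$ once $r$ is
so small that $W\subset U$, $\omega(6r)\le\theta$ and $(H_1)$ is satisfied. By
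Proposition~\ref{pro:local},
\begin{equation}\label{eq:dom}
  U\cap\dom f\subset\dom g.
\end{equation}
In particular, $a=f(\bar x)-g(\bar x)$ is a real number.

Fix $N>0$ and define
$$
  u:=\min\{|f-g-a|,N\}\quad\text{on }U\cap\dom g,
$$
so that $u=N$ where $f=\infty$. For $x_*$, $\theta$ and $r$ as above, $u$ is
$\gamma\kappa(\theta)$-Lipschitz on $V\cap\dom g$. This follows from
Proposition~\ref{pro:local} if $V$ meets $\dom f$, and otherwise $u$ is constant
there. Hence $u$ extends by continuity to the set $S$ of Lemma~\ref{lem:dist},
and
$$
  \lip u(x)\le\gamma_0:=\gamma\kappa(\omega(0)),\quad\forall x\in S.
$$

Set $\ell(t):=\int_0^t\kappa(\omega(\tau))\,d\tau$ for $t\in[0,R)$. Fix
$x_0\in\dom g\cap B^\circ(\bar x;R)$ and $\mu>\gamma_0$. The sublevel set
$X:=\{x\in S:\ \rho(x)\le\rho(x_0)\}$ is closed in $E$, and
$$
  \Phi:=\mu\,\ell\circ\rho-u
$$
is continuous and bounded on it. By Lemma~\ref{lem:dist} and \eqref{eq:chain},
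the slopes in $X$ satisfy
$$
  \mu\le|\nabla(\mu\,\ell\circ\rho)|(x)\le|\nabla\Phi|(x)+\gamma_0,\quad
  \forall x\in X\setminus\{\bar x\}.
$$
So Theorem~\ref{thm:eke}, applied to $\Phi$ from $x_0$ with $0<L<\mu-\gamma_0$,
can only produce the point $\bar x$. Therefore $0=\Phi(\bar x)\le\Phi(x_0)$,
that is, $u(x_0)\le\mu\,\ell(\rho(x_0))$. Letting $\mu\searrow\gamma_0$ and
$N\to\infty$, we see that $f(x_0)$ is finite and that \eqref{eq:first} holds at
$x_0$. Together with \eqref{eq:dom}, this also proves the equality of the
domains.

It remains to show that $D:=\dom g\cap B^\circ(\bar x;R)$ is connected. Let
$D_1\subset D\setminus\{\bar x\}$ be both open and closed in $D$, and write
$D_1=D\cap O$ with $O$ open in $E$. Let $\tilde f:=g+1$ on $O$ and
$\tilde f:=g$ elsewhere. This function is lower semicontinuous, and near each
point of $D$ it coincides with $g$ or with $g+1$. Thus $\pa\tilde f=\pa g$ on
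$B^\circ(\bar x;R)$. The part already proved, with $R$ in place of $\delta$ and
$\gamma=0$, gives $\tilde f=g$ on $D$. Hence $D_1=\varnothing$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm:main}}}]
Inequality \eqref{eq:plr} shows that $\pa g\subset\pa_Fg$ on
$B^\circ(\bar x;\delta)$, so $g$ is $F$-regular there. It also implies
\eqref{eq:omega} with $K=2c\delta$ and $\omega(t)=ct$. For this $\omega$ the
radius in Theorem~\ref{thm:first} is $\min\{\delta,1/c\}$, and \eqref{eq:first}
reduces to \eqref{eq:main} because $\kappa(0)=1$.
\end{proof}

When $\eta$ is finite, \eqref{eq:level} prevents us from letting $M\to\infty$
for a fixed pair of points. We use instead a chain of pairs along which $M$
doubles.

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm:quad}}}]
We may assume that $f(\bar x)=0$. Set
$$
  C:=\frac5{1-\theta},\qquad\eps:=\frac\eta{20C}.
$$
Let $r$ be so small that $(H)$ holds with $x_*=\bar x$ and $\gamma=0$, that
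$W\subset U$, and that $f\ge-\eps$ on $W$. Suppose that
$L\ge L_0(r):=\max\{K,\eta/(4rC)\}$ and that $x_0,z\in V$ satisfy
\begin{equation}\label{eq:step-hyp}
  f(x_0)\le3\eps,\qquad L\|x_0-z\|\le6\eps,\qquad
  \pa g(z)\cap LB_{E^*}\ne\varnothing.
\end{equation}
Then Lemma~\ref{lem:key} applies with $M=CL$. Indeed, \eqref{eq:sigma} holds
since $2(K+\|q\|)\le4L$ for $\|q\|\le L$, and the left hand side of
\eqref{eq:level} is at most $4\eps+6C\eps<\eta/2\le2rM$. Thus
\eqref{eq:step-hyp} implies
\begin{equation}\label{eq:step}
  f(z)+g(x_0)\le f(x_0)+g(z)<\infty.
\end{equation}

For large $L$, Lemma~\ref{lem:subgr}$(b)$ applied to $f$ at $\bar x$ gives
$z\in V$ with $L\|z-\bar x\|\le\eps$ and
$\pa f(z)\cap LB_{E^*}\ne\varnothing$. Since $\pa f(z)\subset\pa g(z)$,
\eqref{eq:step} with $x_0=\bar x$ shows that $g(\bar x)<\infty$. The same
argument works at any point of $U\cap\dom f$, so $U\cap\dom f\subset\dom g$.

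We may now assume that $g(\bar x)=0$ and, after decreasing $r$, that
$g\ge-\eps$ on $W$. Fix $L>\max\{L_0(r),3\eps/r\}$. We claim that for
$x,y\in B(\bar x;\eps/L)$
\begin{equation}\label{eq:claim}
  f(x)\le\eps,\ \ g(y)\le\eps\quad\Longrightarrow\quad f(y)-g(y)\le f(x)-g(x).
\end{equation}
For $n\ge0$, Lemma~\ref{lem:subgr}$(b)$ applied to $g$ at $y$ gives $z_n\in W$
with
$$
  2^nL\|z_n-y\|\le g(y)-g(z_n)\le2\eps.
$$
Then $\|z_n-\bar x\|\le3\eps/L<r$, so $z_n\in V$ and
$\pa g(z_n)\cap2^nLB_{E^*}\ne\varnothing$. With $z_{-1}:=x$ we have
$2^nL\|z_n-z_{n-1}\|\le6\eps$ for all $n\ge0$. Let us check by induction that
$$
  f(z_n)\le3\eps\quad\text{and}\quad f(z_n)-g(z_n)\le f(x)-g(x),\quad\forall n\ge-1.
$$
This is clear for $n=-1$. If it holds for $n-1$, then \eqref{eq:step-hyp} is
satisfied with $(z_{n-1},z_n,2^nL)$ in place of $(x_0,z,L)$, and \eqref{eq:step}
gives the second inequality for $n$. The first one follows from it, because
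$g(z_n)\le\eps$ and $f(x)-g(x)\le2\eps$. Consequently,
$f(z_n)\le g(y)+f(x)-g(x)$ for $n\ge0$. Since $z_n\to y$ and $f$ is lower
semicontinuous, \eqref{eq:claim} is proved.

Taking $x=\bar x$ in \eqref{eq:claim}, we see that $f\le g$ at the points of
$B(\bar x;\eps/L)$ where $g\le\eps$. Taking $y=\bar x$, we see that $g\le f$ at
those where $f\le\eps$. This is \eqref{eq:quad}. If the restriction of $g$ to
its domain is continuous at $\bar x$, then at each point near $\bar x$ either
$g<\eps$, and so $f=g$, or $g=\infty$, and so $f=\infty$.

Finally, let \eqref{eq:alpha} hold on $U$ with $\alpha\in(0,2]$. Then $g$ is
$F$-regular on $U$. Since $1+\|p\|^\alpha\le2+\|p\|^2$, we obtain
\eqref{eq:cone} with $K=4c\delta$, $\theta=1/2$ and $\eta=1/(2c)$.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{exa}[the radius]
Let $E\ne\{0\}$, let $c,\delta>0$, and take $w\in E$ with
$\|w\|=R=\min\{\delta,1/c\}$. For $a\in[0,1/c]$ let $f_a(0)=0$, $f_a(w)=a$, and
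$f_a=\infty$ elsewhere. All these functions have the same subdifferential, equal
to $E^*$ at $0$ and at $w$. Moreover, $0\in\plr_{c,\delta}f_a$. This is trivial
if $R=\delta$. If $R=1/c$, then for $\{x,y\}=\{0,w\}$ and any $p\in E^*$
$$
  p(y-x)-c(1+\|p\|)\|y-x\|^2\le-\frac1c\le f_a(y)-f_a(x).
$$
So determination fails on the closed ball $B(0;R)$, even for two primal lower
regular functions with equal subdifferentials.
\end{exa}

\begin{exa}[the estimate in a Hilbert space]
Let $\Gamma$ be a circle of radius $1/(2c)$ in a Hilbert space, let
$\bar x\in\Gamma$, and let $g=0$ on $\Gamma$ and $g=\infty$ elsewhere. For
$x,y\in\Gamma$ the set $\pa g(x)$ consists of the vectors orthogonal to the
tangent line at $x$, and the distance from $y$ to that line is $c\|y-x\|^2$. So
$\bar x\in\plr_{c,\delta}g$ for every $\delta>0$. Let
$$
  u(x):=c^{-1}\arcsin(c\|x-\bar x\|),\quad x\in\Gamma,
$$
be the distance from $\bar x$ along $\Gamma$. Set $f=\gamma u$ on $\Gamma$ and
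$f=\infty$ elsewhere. For each $\eps>0$ the function $u$ is
$(1+\eps)$-Lipschitz on all sufficiently short arcs, and from such an arc it
extends to $E$ with the same constant. By \eqref{eq:sum},
$\pa f(x)\subset\pa g(x)+\gamma(1+\eps)B_{E^*}$ for all $\eps>0$, which gives
\eqref{eq:incl}. For this pair \eqref{eq:main} is an equality. The same arcsine
bound is known for the intrinsic distance in sets of positive reach in Euclidean
space, see \cite{BLW}.
\end{exa}

In the last two examples $E=\R$, $\bar x=0$ and $\delta=1$. For $x,y\in(-1,1)$
and $p\in\pa g(x)$ we write
$$
  \Delta:=g(x)+p(y-x)-g(y),\qquad t:=|y-x|.
$$

\begin{exa}[$\omega(0)=1$ and $\alpha>1$]
Let $f(x)=g(x)=0$ for $x\le0$, and let $g(x)=e^{1/x}$ and $f(x)=e^{1/x}+1$ for
$x>0$. Both functions are lower semicontinuous, and $\pa f=\pa g=\pa_Fg$, the
common value at $0$ being $[0,\infty)$. Yet $f-g$ is not constant near $0$.

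Since $g$ is convex on $(0,\infty)$, there are only two cases in which
$\Delta>0$. If $y\le0<x$, then $|p|=x^{-2}e^{1/x}$, $t\ge x$ and
$\Delta=|p|(x^2+t)$. If $x=0<y$, then $\Delta=pt-e^{1/t}$. In both cases
$\Delta\le(1+t)|p|t$. So \eqref{eq:omega} holds with $K=0$ and $\omega(t)=1+t$.

Now let $\alpha>1$. In the first case
$$
  \Delta\le(1+1/x)|p|^{1-\alpha}\cdot|p|^\alpha t^2.
$$
In the second case $\Delta>0$ forces $p>e^{1/t}/t$, and then
$$
  \Delta\le pt\le t^{\alpha-2}e^{-(\alpha-1)/t}\cdot p^\alpha t^2.
$$
The factors in front of $|p|^\alpha t^2$ are bounded for $x\in(0,1)$ and
$t\in(0,1)$ respectively. Hence $g$ satisfies \eqref{eq:alpha} for every
$\alpha>1$, with $c$ depending on $\alpha$. In particular, the truncation in
\eqref{eq:quad} cannot be removed.
\end{exa}

\begin{exa}[$\alpha>2$]
Let $\alpha>2$ and $\nu:=2/\alpha$. Choose $\lambda>0$ with
$2\lambda^{1-\nu}<1$, and let $P\subset[0,1]$ be the symmetric Cantor set with
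ratio $\lambda$. It is a null set with $2^n$ gaps of length
$(1-2\lambda)\lambda^n$ for each $n\ge0$. So, if $D(x)$ is the distance from $x$
to $P$, then $D^{-\nu}$ is locally integrable. Let $\psi:\R\to[0,1]$ be the
Cantor function of $P$. It is continuous, nondecreasing, locally constant
outside $P$, and not constant near $0$. For $a\in[0,1]$ consider the continuous
function
$$
  g_a(x):=\int_0^xD(\xi)^{-\nu}\,d\xi+a\psi(x).
$$
Outside $P$ we have $\pa g_a(x)=\{D(x)^{-\nu}\}$. If $x\in P$, then the
difference quotients of $g_a$ tend to $+\infty$ as both points tend to $x$, so
$g_a^\circ(x;-1)=-\infty$ and $\pa g_a(x)=\varnothing$. Thus $\pa g_a$ does not
depend on $a$.

Let $g=g_a$, $x\notin P$, $p=D(x)^{-\nu}$ and $\tau:=t/D(x)$. Then
$p^\alpha t^2=\tau^2$, and $pt\le\tau$ because $D(x)\le1$. If $\tau\ge1/2$, then
with $m:=g_1(1)-g_1(-1)$
$$
  \Delta\le m+\tau\le(4m+2)\tau^2.
$$
If $\tau<1/2$, then $D\ge D(x)/2$ between $x$ and $y$. There $g_a'$ is Lipschitz
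with constant $4D(x)^{-2}$, so $\Delta\le2\tau^2$. Hence all $g_a$ satisfy
\eqref{eq:alpha} with $c=4m+2$, while \eqref{eq:quad} fails for $f=g_1$ and
$g=g_0$. The exponent $2$ in Theorem~\ref{thm:quad} is therefore the best
possible.
\end{exa}

\end{document}
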